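\documentclass[aps,pra,twocolumn,groupedaddress]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exponentially long confinement of fluorescing atoms in an excited-state optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a method to keep an atom on its lattice site while it fluoresces at nearly the saturated rate $\Gamma/2$ of a broad transition. The atom is held by a deep excited-state potential and driven by repeated spin echoes from a single beam. Each echo cancels the light shift and measures its time derivative, so that the lattice itself damps the motion. Starting from the quantum master equation with recoil, we prove in the heavy-atom limit that the heating-limited lifetime grows exponentially with the lattice depth, at emission rates arbitrarily close to $\Gamma/2$. In existing fast imaging methods it grows at best linearly. For ytterbium, the leading-order formula gives a heating-limited lifetime of minutes at $88\%$ of the saturated rate. Scattering of lattice light then becomes the limiting loss.
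\end{abstract}

\maketitle

\section{Introduction}

A quantum gas microscope has to collect many photons from each atom before the atom leaves its site. Miranda \emph{et al.} achieved this for ytterbium without laser cooling \cite{miranda15}. Their lattice shifts the ${}^1P_1$ state about 200 times more than the ground state, and a saturating beam makes the atom feel the average of the two potentials. They obtained a lifetime of $62\,\mu$s and described its heating-limited part by a time $\tau_1$ proportional to the lattice depth. About $10\%$ of the atoms were lost before reaching the detection threshold, a figure later reduced to $1.8\%$ \cite{miranda17}.

Fast imaging has since advanced considerably \cite{berg,su}. In Yb tweezers it has reached a fidelity of $99.96\%$ and a survival probability of $99.5\%$ in $6.3\,\mu$s \cite{falconi}, and excitation by $\pi$ pulses has halved the heating per photon \cite{yokoyama}. In all of these methods the energy of the atom grows with every photon, so the number of available photons is at best proportional to the depth.

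In this paper, we show that this linear law can be replaced by an exponential one while keeping the emission rate close to saturation. The result is theoretical, and we report no experiment or simulation.

The conventional way to stop the heating is to add a cooling process \cite{yamamoto,covey}, but this makes the imaging slow. A recent Yb microscope with Raman cooling collects about 130 photons in $1\,$s and needs a nearly magic condition to cool uniformly \cite{villela}. Doppler cooling on the broad line is faster. However, its friction vanishes at saturation, and in an excited-state lattice the resonance moves by tens of linewidths across one site. Such a lattice also produces strong fluctuations of the dipole force \cite{gordon,dalibard85,dorantes}.

Our approach uses the dipole force itself. Let $V$ be the differential light shift. A $\pi/2$--$\pi$--$\pi/2$ sequence with pulse spacing $a$ is insensitive to $V$, but acquires the phase $\Phi=a^2\dot V/\hbar$ when the atom moves. The last pulse can therefore leave the atom preferentially excited when it is climbing the potential, and preferentially in the ground state when it is descending. The result is a friction tensor proportional to $\nabla V\nabla V^{T}$. The dipole-force noise has the same form, so their ratio defines one temperature for the whole well, independent of depth and laser detuning.

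Two earlier ideas are combined here. Weitz and H\"ansch proposed interferometric cooling with inversion pulses that remove the dependence on detuning \cite{weitz}, and its Ramsey version has been demonstrated \cite{dunning}. There, both the signal and the force come from photon momentum. Sisyphus cooling in state-dependent traps \cite{taieb,ivanov,covey} uses the dipole force, but relies on resonance with the local light shift. To our knowledge, neither the present mechanism nor the resulting lifetime bound has been given before.

Section~\ref{sec:setup} introduces the model and two pulse sequences. Section~\ref{sec:cycle} derives the effect of one imaging cycle, and Sec.~\ref{sec:life} proves the bound on the lifetime. In Sec.~\ref{sec:geom} we check its geometrical hypothesis for the three-dimensional lattice of Ref.~\cite{miranda15}. Section~\ref{sec:yb} gives estimates for Yb, and Sec.~\ref{sec:concl} concludes.

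\section{Setup and pulse sequence}
\label{sec:setup}

We consider one atom of mass $m$ with states $|g\rangle$ and $|e\rangle$ and linewidth $\Gamma$. Times, energies and lengths are measured in units of $1/\Gamma$, $\hbar\Gamma$ and $1/k_L$, where $\pi/k_L$ is the lattice spacing, and $k_B=1$. The small parameter is the usual one for a broad line,
\begin{equation}
\epsilon^2=\frac{\hbar k_L^2}{m\Gamma},
\end{equation}
and we call $\epsilon\to0$ the heavy-atom limit. With the momentum scaled so that $[x_j,P_l]=i\epsilon\delta_{jl}$, the Hamiltonian between pulses is
\begin{equation}
H=\tfrac12P^2+\chi(t)\,(\eta+|e\rangle\langle e|)\,V(x).
\end{equation}
Here $\eta V$ is the ground-state potential, and $\chi(t)\in\{0,1\}$ allows the lattice to be switched off. Spontaneous emission has unit rate and jump operators $e^{-ik\cdot x}|g\rangle\langle e|$, where the distribution of $k$ is symmetric under $k\to-k$.

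We write $V=vV_1$, where $v$ is the barrier height and $V_1$ is smooth and periodic with $V_1(0)=0$. The site is the connected component $\mathcal W$ of $\{V_1<1\}$ that contains the origin. We assume that $\mathcal W$ is bounded and that $V_1\ge0$ on it. The lattice of Ref.~\cite{miranda15}, with $z$ measured from the atomic plane, is
\begin{equation}
V_1=2-(\cos^2x+\cos^2y)\cos^2\kappa z,\qquad\kappa\simeq0.1.
\label{eq:lattice}
\end{equation}

All pulses are instantaneous and have the same wave vector $k_0$. A pulse of area $\vartheta$ and phase $\varphi$ is the unitary $\exp[-\frac{i\vartheta}{2}(e^{i(k_0\cdot x+\varphi)}|e\rangle\langle g|+\text{H.c.})]$. The transformation $e^{-ik_0\cdot x|e\rangle\langle e|}$ removes $x$ from the pulses. It changes the kinetic energy of $|e\rangle$ to $(P+\epsilon k_0)^2/2$ and the recoil factor to $e^{i(k_0-k)\cdot x}$. We work in this frame.

One cycle has duration $t_c$ and two stages. The \emph{echo} consists of pulses of areas $\pi/2,\pi,\pi/2$ and phases $0,0,\pi/2$ at times $0,a,2a$, with the lattice on. The \emph{return stage} fills the remaining time and contains only finitely many $\pi$ pulses and switchings of $\chi$. In each cycle the optical field is given an independent random overall sign.

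The coefficients that we need are defined by a classical variable $s(t)\in\{0,1\}$. It flips at each $\pi$ pulse, decays from 1 to 0 at unit rate, and is redrawn by a fair coin at each $\pi/2$ pulse. Let $N$ be the number of decays in a cycle, which is bounded by the number of pulses, and let
\begin{equation}
Q=\int_0^{t_c}\chi\,(\eta+s)\,dt .
\end{equation}
We define
\begin{equation}
\alpha=\frac{\E Q}{t_c},\quad \nu=\frac{\E N}{t_c},\quad \sigma^2=\operatorname{Var}Q,
\end{equation}
and the final polarization $w=1-2\E s(t_c)$. Let $R$ and $R_N$ be the increases in the conditional means of $Q$ and $N$ when the second coin gives 1 instead of 0. We assume $\alpha>0$ and $Rw>0$. As shown below, $\alpha V$ is the mean potential and $\nu$ is the emission rate, while the friction coefficient and temperature are
\begin{equation}
\beta=\tfrac12Rw\,a^2e^{-a},\qquad T=\frac{\sigma^2}{2\beta}.
\label{eq:T}
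\end{equation}
None of these coefficients depends on $V$. A laser detuning only adds a phase that the echo cancels.

We use two sequences, and neglect $\eta$ in evaluating them. In \emph{sequence A}, the lattice is static and the return stage is free decay for a time $b$. Let $\xi_1,\xi_2$ be independent exponential times of unit mean. Depending on the first coin, the echo contributes to $Q$ either $\min(\xi_1,a)$ or $\min(\xi_1,a)+\mathbf 1_{\xi_1<a}\min(\xi_2,a)$. The return stage independently contributes either $0$ or a copy of $\min(\xi_1,b)$. With $m_t=1-e^{-t}$ and $l_t=1-(1+t)e^{-t}$, we find
\begin{align}
\alpha t_c&=\nu t_c=m_a+\tfrac12m_a^2+\tfrac12m_b,\quad R=w=m_b,\nonumber\\
\sigma^2&=2l_a(1+m_a)-(m_a+\tfrac12m_a^2)^2+l_b-\tfrac14m_b^2 .
\label{eq:A}
\end{align}
For $a=0.7$ and $b=1$ this gives $\nu=0.39$, $T=2.42$ and $\alpha/T=0.16$. As $a,b\to0$, the emission rate tends to $1/2$.

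In \emph{sequence B}, the free decay is followed by two further intervals. The first, of length $h$, is a Carr--Purcell train \cite{carr} of an even number of $\pi$ pulses with spacing $t_p$. In the second, of length $r$, the lattice is off. (Switching a trap off during part of a cooling cycle goes back to Ref.~\cite{dalibard83}.) The train contributes $h/2$ to $Q$ with an error of at most $(N+1)t_p/2$, so it confines the atom without adding dipole-force noise as $t_p\to0$. The dark interval restores the polarization, also without such noise.

In the limit $t_p\to0$, $\sigma^2$ and $R$ keep the values in Eq.~(\ref{eq:A}), and
\begin{align}
\alpha t_c&=m_a+\tfrac12(m_a^2+m_b+h),\nonumber\\
\nu t_c&=\alpha t_c+\tfrac12m_r(1-m_be^{-h}),\nonumber\\
w&=1-e^{-r}(1-m_be^{-h}).
\label{eq:B}
\end{align}
For $a=0.5$, $b=0.35$ and $h\gg r\gg1$, we obtain $\nu,\alpha\to1/2$ and $T\to1.263$, so that $\alpha/T\to0.396$.

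\section{One imaging cycle}
\label{sec:cycle}

Let $\mathcal E$ be the Heisenberg map of one cycle, averaged over the random sign. We apply it to observables that are diagonal in the internal state, labeled by $\sigma_z=+1$ for $e$ and $-1$ for $g$. The sign average removes the off-diagonal elements of the image, so this class of observables is preserved.

Suppose first that no photon is emitted during the echo. The two paths have propagators
\begin{equation}
U_1=e^{-iH_ga}e^{-iH_ea},\qquad U_2=e^{-iH_ea}e^{-iH_ga},
\end{equation}
where $H_g$ and $H_e$ are the motional Hamiltonians of the two states. Multiplying the three pulse matrices gives, up to a phase, the Kraus operator
\begin{equation}
\tfrac12e^{-a/2}\,(U_1-i\sigma_z\sigma_z'U_2)
\end{equation}
for a transition from $\sigma_z$ to $\sigma_z'$. If a photon is emitted instead, it identifies the path, because only one path is excited at any time. The return stage never converts coherence into population. We therefore have the exact expression
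\begin{equation}
\mathcal E(Y)=\E\big[U_\omega^\dagger Y_{s(t_c)}U_\omega\big]
-\frac{i\sigma_ze^{-a}}{4}\big(U_1^\dagger\Delta U_2-U_2^\dagger\Delta U_1\big).
\label{eq:exact}
\end{equation}
Here $Y_s$ is the component of $Y$ in internal state $s$. The unitary $U_\omega$ propagates the motion along a history $\omega$ of $s(t)$ and of the recoils. The operator $\Delta$ is the $e$ component minus the $g$ component of the image of $Y$ under the return stage. The last term of Eq.~(\ref{eq:exact}) is the only interference in the problem.

We expand Eq.~(\ref{eq:exact}) at fixed $v$. Let $\hat f$ be the Weyl operator of a smooth function $f(x,P)$ that is constant outside a compact set. We use three standard facts \cite{zworski}:
\begin{enumerate}
\item $\|\hat f\|$ is bounded by finitely many derivatives of $f$, and products of such operators have the Moyal expansion in $\epsilon$.
\item If $f\ge0$, then $\hat f\ge-O(\epsilon)$ (the sharp G{\aa}rding inequality).
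\item $U_\omega^\dagger\hat fU_\omega=\widehat{f\circ\phi_\omega}+O(\epsilon^3)$, where $\phi_\omega$ is the classical map along the same history (Egorov's theorem).
\end{enumerate}
The order of the third remainder follows from $i[H_{g,e},\hat f]=\epsilon\widehat{\{f,H_{g,e}\}}+O(\epsilon^3)$ and the fact that recoils act exactly as translations. Remainders are in operator norm and uniform in $\omega$.

The classical equations are $\dot x=\epsilon(P+\epsilon sk_0)$ and $\dot P=-\epsilon\chi(\eta+s)\nabla V$, with a jump $\epsilon(k_0-k_j)$ of $P$ at each emission. To first order, $x$ changes by $\epsilon t_cP$ and $P$ by $\epsilon J$, where
\begin{equation}
J=-Q\nabla V+\sum_{j=1}^N(k_0-k_j).
\end{equation}
Thus $\E J=-t_c\nabla U$, and the mean motion is generated by
\begin{equation}
\bar H=\tfrac12P^2+U,\qquad U=\alpha V-\nu k_0\cdot x .
\end{equation}
The second term of $U$ is the radiation pressure. Writing $\delta J=J-\E J$, we find that $\bar H$ changes by $\epsilon P\cdot\delta J+\epsilon^2\Lambda+O(\epsilon^3)$, with
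\begin{align}
\Lambda={}&\tfrac12|J|^2+\nabla U\cdot\int_0^{t_c}\big[J(t)+sk_0\big]dt\nonumber\\
&+\Big[\tfrac12\alpha t_c^2-\int_0^{t_c}t\chi(\eta+s)\,dt\Big]P\cdot\nabla^2V\,P .
\label{eq:Lambda}
\end{align}
In this expression $J(t)$ is the impulse accumulated by time $t$, and $\nabla^2V$ is the Hessian matrix.

For the interference term, put $u=P\cdot\nabla V$, so that $[H_e,H_g]=i\epsilon\hat u+O(\epsilon^2)$. We apply the identity
\begin{equation*}
[e^X,e^Z]=\int_0^1\!\!\int_0^1e^{(1-p)X}e^{(1-q)Z}[X,Z]e^{qZ}e^{pX}dp\,dq
\end{equation*}
to $U_2-U_1$. Moving $\hat u$ through the exponentials, or reordering them, costs one more power of $\epsilon$. Hence
\begin{equation}
U_1^\dagger U_2=1-i\epsilon a^2\hat u+O(\epsilon^2).
\label{eq:phase}
\end{equation}
The remainder here is polynomially bounded in $P$, and it always multiplies an operator whose symbol decays rapidly in $P$.

With $\Delta_1=U_1^\dagger\Delta U_1$, the bracket in Eq.~(\ref{eq:exact}) equals $\Delta_1(U_1^\dagger U_2-1)-\text{H.c.}$ The leading symbol of the interference term is therefore $-\frac12\sigma_z\epsilon a^2e^{-a}u$ times that of $\Delta$. For $Y=\sigma_z\hat f$, $\Delta$ is of order one. For $Y=\hat f$, it has leading symbol $\epsilon(-R\nabla V+R_Nk_0)\cdot\partial_Pf$.

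It follows that, for compactly supported $f$,
\begin{align}
\mathcal E(\hat f)&=\hat f+\epsilon t_c\widehat{\{f,\bar H\}}+O(\epsilon^2),\label{eq:first}\\
\mathcal E(\sigma_z\hat f)&=-w\hat f+O(\epsilon).\label{eq:spin}
\end{align}
If $f$ is locally a function $F(\bar H)$, the first-order term vanishes and
\begin{align}
\mathcal E(\hat f)&=\hat f+\epsilon^2(\hat G_0+\sigma_z\hat G_1)+O(\epsilon^3),\label{eq:second}\\
G_0&=F'\,\E\Lambda+\tfrac12F''\,\E(P\cdot\delta J)^2,\nonumber\\
G_1&=\tfrac12a^2e^{-a}F'\,u\,(Ru-R_Nk_0\cdot P).\nonumber
\end{align}
By Eq.~(\ref{eq:spin}), the effective drift is $G=G_0-wG_1$, which contains the friction term $-\beta u^2F'$. The interference changes the photon number of a trapped atom only at order $\epsilon$, so its emission rate is $\nu+O(\epsilon)$.

\section{Lifetime}
\label{sec:life}

The atom starts at the bottom of the site, in the sense that $\langle\hat f\rangle\to f(0,0)$ as $\epsilon\to0$. Let $p_n$ be the probability of finding it outside $\mathcal W$ after $n$ cycles. This includes both loss and hopping.

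The friction acts only when $V$ changes along the trajectory. We therefore need the following condition, which is verified in Sec.~\ref{sec:geom}:

(C) \emph{Apart from rest at the origin, $V_1$ is not constant along any forward orbit of $P^2/2+V_1$ in $\mathcal W$ with energy below $1$.}

Our main result is the following.

\emph{Fix a cycle as in Sec.~\ref{sec:setup} and a lattice satisfying} (C). \emph{For every $c<\alpha/T$ there is a depth $v_0$ such that, for all $v\ge v_0$ and all $M>0$,}
\begin{equation}
\limsup_{\epsilon\to0}\ \max_{n\le M/\epsilon^2}p_n\le(1+M)\,e^{-cv}.
\label{eq:main}
\end{equation}

For a fixed tolerated error, the number of photons thus grows at least as $\epsilon^{-2}e^{cv}$. Uncompensated recoil heating allows only a number of order $\epsilon^{-2}v$ in the same limit. Sequence A gives exponential growth in a static lattice, with $\nu$ as close to $1/2$ as desired. Sequence B does so with $c=0.39$.

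To prove Eq.~(\ref{eq:main}), we construct an observable that is large outside the site and grows slowly. Fix a small $\delta>0$, and set $\theta=(1-\delta)/T$ and $E_1=(1-\delta)\alpha v$. Define
\begin{equation}
F(E)=1+\int_0^E\theta e^{\theta y}\zeta(y)\,dy,
\end{equation}
where $\zeta$ is smooth and nonincreasing, equals 1 below $E_1-1$, and vanishes above $E_1-1/2$. Then $F>0$, $F'\ge0$ and $F''\le\theta F'$. The maximum of $F$ is $F_*\ge e^{\theta(E_1-1)}$.

The radiation-pressure term in $U$ is bounded on $\mathcal W$ independently of $v$. For large $v$, the component of $\{\bar H<E_1\}$ containing the origin therefore lies inside $\{x\in\mathcal W,\ V_1<1-\delta/2\}$. Let $f=F(\bar H)$ on this component and $f=F_*$ elsewhere.

On this component $|P|=O(v^{1/2})$, the derivatives of $V$ are $O(v)$, and $u=O(v^{3/2})$. Consequently $\E\Lambda$ and $u\,k_0\cdot P$ are $O(v^2)$, and $\E(P\cdot\delta J)^2=\sigma^2u^2+O(v^2)$. Since $\beta-\theta\sigma^2/2=\delta\beta$, we obtain
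\begin{equation}
G\le F'(\bar H)\,\big(-\delta\beta u^2+Cv^2\big),
\label{eq:G}
\end{equation}
with $C$ independent of $v$.

The right-hand side is positive where $u$ vanishes, so we average it along the flow $\Psi_t$ of $\bar H$. After rescaling $P$ by $v^{1/2}$ and time by $v^{-1/2}$, this flow converges on bounded time intervals, as $v\to\infty$, to the flow of $P^2/2+\alpha V_1$. Consider the compact shell of the limiting flow with energies between $\delta\alpha/2$ and $(1-\delta/2)\alpha$. By (C), every point of it has a neighborhood on which the integral of $(P\cdot\nabla V_1)^2$ over some finite time is bounded below by a positive number. A finite cover gives one time and one bound for the whole shell.

Hence there is a $\gamma>0$, and for each large $v$ a time $t_0$, such that
\begin{equation}
\frac1{t_0}\int_0^{t_0}u^2\circ\Psi_t\,dt\ge\gamma v^3
\quad\text{for }\ \delta\alpha v\le\bar H\le E_1 .
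\end{equation}
Let $\bar G$ be the same time average of $G$. The factor $F'(\bar H)$ is constant along the flow, so $\bar G\le0$ in this energy range once $v\ge C/(\delta\beta\gamma)$. Using Eq.~(\ref{eq:G}) at lower energies, we have everywhere
\begin{equation}
\bar G\le C\theta v^2e^{\theta\delta\alpha v}.
\label{eq:Gbar}
\end{equation}

We transfer this average to the quantum dynamics by the perturbed-test-function method \cite{kushner}. The compactly supported function
\begin{equation}
\psi=\frac1{t_c}\int_0^{t_0}\Big(1-\frac t{t_0}\Big)G\circ\Psi_t\,dt
\end{equation}
satisfies $t_c\{\psi,\bar H\}=\bar G-G$, as an integration by parts shows. For
\begin{equation}
L=\hat f+\epsilon\hat\psi+\epsilon^2\sigma_z\hat G_1,
\end{equation}
Eqs.~(\ref{eq:first})--(\ref{eq:second}) give
\begin{equation}
\mathcal E(L)-L=\epsilon^2\hat{\bar G}+O(\epsilon^3)\le\epsilon^2\sup\bar G+O(\epsilon^3).
\label{eq:drift}
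\end{equation}
The last step is the G{\aa}rding inequality. Summing over at most $M/\epsilon^2$ cycles, we find $\langle\hat f\rangle_n\le1+M\sup\bar G+o(1)$.

Finally, choose a smooth function $0\le\iota(x)\le1$ that equals 1 outside $\mathcal W$ and vanishes wherever $V_1\le1-\delta/2$ inside it. Then $f\ge F_*\iota$, and the G{\aa}rding inequality gives $F_*p_n\le\langle\hat f\rangle_n+O(\epsilon)$. Together with Eq.~(\ref{eq:Gbar}), this yields
\begin{equation}
p_n\le\big(1+MC\theta v^2e^{\theta\delta\alpha v}\big)e^{-\theta(E_1-1)}+o(1).
\end{equation}
The exponential rate in $v$ is $(1-\delta)(1-2\delta)\alpha/T$. For small $\delta$ it exceeds $c$, which proves Eq.~(\ref{eq:main}).

In one dimension the same argument gives an explicit bound at every depth. Take $V=v\sin^2x$ and a beam perpendicular to the lattice, so that $k_0=0$ along $x$. Let $\rho=\nu t_c\,\E k_x^2$ be the recoil variance per cycle. Equation~(\ref{eq:Lambda}) then gives
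\begin{equation}
\E\Lambda=\tfrac12(\sigma^2V'^2+\rho)+\text{const}\times\{u,\bar H\},
\end{equation}
and the last term averages to zero over an orbit. For an orbit of energy $E$, define
\begin{align}
\mathcal T&=\oint\frac{dx}P,\qquad I_1=\beta\oint V'^2P\,dx,\nonumber\\
I_2&=\tfrac12\oint(\sigma^2V'^2+\rho)P\,dx .
\end{align}
The orbit average of $G$ is $[(I_2F')'-I_1F']/\mathcal T$, which is the energy-diffusion operator of Kramers \cite{kramers}. It equals 1 for
\begin{equation}
F_0(E)=\int_0^E\!dy\,\frac{e^{S(y)}}{I_2(y)}\int_0^y\!\mathcal Te^{-S}dy',\quad
S(E)=\int_0^E\frac{I_1}{I_2}\,dy .
\end{equation}

Now take $F(0)=0$ and $F'=\zeta F_0'$, with a nonincreasing cutoff $\zeta$ just below the barrier. The orbit average of $G$ is then at most 1, and $\bar G$ converges to it uniformly as $t_0\to\infty$. We apply Eq.~(\ref{eq:drift}) and let the cutoff approach the barrier. In the heavy-atom limit, the probability of being outside the site at time $t$ is thus at most $t/\tau_1$, where
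\begin{equation}
\tau_1=t_cF_0(\alpha v)/\epsilon^2 .
\end{equation}

To evaluate this time, put $\omega_0=\sqrt{2\alpha v}$. We have $\mathcal T\ge2\pi/\omega_0$, $S'\le1/T$, and $I_1\le I_1(\alpha v)=\frac{32}{15}\beta v^2\omega_0$. The inner integral of $F_0$ is therefore at least $(2\pi T/\omega_0)(1-e^{-S(y)})$. Using $1/I_2=S'/I_1$, we obtain
\begin{equation}
\tau_1\ge\frac{15\pi\,t_cT^2}{16\,\sigma^2\alpha v^3\epsilon^2}\,\big(e^{S_*}-1-S_*\big),\quad S_*=S(\alpha v).
\label{eq:tau}
\end{equation}

It remains to bound $S_*$. With $\mu=E/\alpha v$ and $\sin x=\sqrt\mu\sin\varphi$,
\begin{equation*}
\frac{\oint V'^2P\,dx}{v^2\oint P\,dx}
=4\mu\,\frac{\int\sin^2\!\varphi\cos^2\!\varphi\,(1-\mu\sin^2\!\varphi)^{1/2}d\varphi}{\int\cos^2\!\varphi\,(1-\mu\sin^2\!\varphi)^{-1/2}d\varphi}.
\end{equation*}
The ratio of integrals decreases with $\mu$, so this expression is at least $8\mu/15$. It follows that $S'\ge\mu/[T(\mu+\lambda)]$ and
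\begin{equation}
S_*\ge\frac{\alpha v}T\Big[1-\lambda\ln\Big(1+\frac1\lambda\Big)\Big],\quad
\lambda=\frac{15\rho}{8\sigma^2v^2}.
\label{eq:S}
\end{equation}

\section{Lattice geometry}
\label{sec:geom}

Condition (C) is not automatic, since it fails for the circular orbits of an isotropic well. It does hold for any sum of orthogonal sinusoidal standing waves. There, each nonconstant term of $V_1$ along an orbit is a squared Jacobi function $\operatorname{sn}^2$. Its poles in complex time are double with positive leading coefficients, so the poles of different terms cannot cancel.

We now prove (C) for the nonseparable lattice (\ref{eq:lattice}), for any $\kappa>0$. Suppose that $V_1=2-A$ is constant along an orbit in $\mathcal W$, so that $1<A\le2$. Let $B=\cos^2\kappa z$. The equations of motion become
\begin{equation}
\ddot x=-B\sin2x,\quad \ddot y=-B\sin2y,\quad \ddot z=-2\kappa A\tan\kappa z .
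\end{equation}
Define $c_1=\cos2x$ and $D_1=4\dot x^2-4Bc_1$, and define $c_2$ and $D_2$ in the same way from $y$. Differentiation gives
\begin{equation}
\ddot c_j=2B-(D_j+6Bc_j)c_j,\qquad \dot D_j=-4\dot Bc_j .
\label{eq:cj}
\end{equation}
Let $c_\pm=c_1\pm c_2$ and $D_\pm=D_1\pm D_2$. Constancy of $V_1$ fixes $c_+=2A/B-2$, and hence $D_+=8B-8A\ln B+\text{const}$. The other two variables then obey the \emph{linear} system
\begin{equation}
\ddot c_-=-\Big(\frac{D_+}2+6Bc_+\Big)c_--\frac{c_+}2D_-,\quad \dot D_-=-4\dot Bc_- .
\label{eq:linear}
\end{equation}

If $z\equiv0$, then $c_+$ and $D_\pm$ are constant. The sum of the equations for $\ddot c_j$ is a fixed quadratic equation for $c_-$, so $c_-$ is also constant. The atom is then at rest at the origin.

Otherwise $z$ oscillates. We put $t=0$ at a maximum of $z$ and continue to imaginary time $t=i\tau$. Along this path $z$ is real and accelerates outward, with $(dz/d\tau)^2=2A\ln[B(0)/B]$. It reaches $\pi/2\kappa$ at a finite time $\tau_*$. As $\tau\to\tau_*$, $B$ tends to zero, $dB/d\tau$ stays bounded, and $1/B=O((\tau_*-\tau)^{-2})$. Because Eq.~(\ref{eq:linear}) is linear, all the variables continue analytically on $[0,\tau_*)$, and Eq.~(\ref{eq:cj}) remains valid there.

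Let $\ell=1+\ln[\tau_*/(\tau_*-\tau)]$, which is increasing and integrable, and let $K(\tau)=1+\max_{[0,\tau]}|D_-|$. The coefficient of $c_-$ in Eq.~(\ref{eq:linear}) is $O(\ell)$. Integrating twice and using $\tau-\tau'\le\tau_*-\tau'$ gives
\begin{equation}
|c_-(\tau)|\le C'K(\tau)\ell(\tau)+C'\!\int_0^\tau\ell\,|c_-|\,d\tau'
\end{equation}
for a constant $C'$. Gr\"onwall's inequality yields $c_-=O(K\ell)$.

The equation for $D_-$ now gives $K=O(1+\int_0^\tau K\ell\,d\tau')$, so $K$ is bounded. Therefore $D_j+6Bc_j=O(\ell)$ is integrable, and Eq.~(\ref{eq:cj}) shows that $c_1$ and $c_2$ stay bounded. This contradicts $c_+=2A/B-2\to\infty$ and proves (C).

\section{Estimates for ytterbium}
\label{sec:yb}

This section evaluates the limiting formulas at a finite $\epsilon$. The numbers are leading-order estimates, since we have not bounded the corrections with explicit constants.

For ${}^{174}$Yb with $\Gamma/2\pi=29\,$MHz and a spacing of $544\,$nm, we have $\epsilon^2=6.7\times10^{-5}$ and $k^2=7.44$. We take $\E k_x^2=2k^2/5$, the largest value for dipole emission. Reference~\cite{miranda15} reports a light shift of $1.3\,$GHz at the site center for $2.1\,$W. The barrier in Eq.~(\ref{eq:lattice}) is half of this, or $v\simeq22$. At that depth our bound on $S_*$ is only of order one, and we claim no gain. We consider instead $v=100$, which requires about $9.4\,$W at the same detuning, within the $10\,$W upgrade discussed there.

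\begin{table}[t]
\caption{\label{tab}Values from Eqs.~(\ref{eq:T})--(\ref{eq:B}), (\ref{eq:tau}) and (\ref{eq:S}) for one lattice axis perpendicular to the beam, with $v=100$ and $a=0.4$. The last two rows are the lower bounds.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Sequence A & Sequence B\\ \hline
$b,\ h,\ r$ & $0.6,\ 0,\ 0$ & $0.25,\ 6.95,\ 2$\\
$t_c$ & $1.4$ & $10$\\
$\nu$ & $0.435$ & $0.440$\\
$\alpha$ & $0.435$ & $0.397$\\
$\sigma^2$ & $0.0872$ & $0.0305$\\
$T$ & $4.00$ & $1.49$\\
$S_*$ & $10.66$ & $21.1$\\
$\tau_1$ & $6\,$ms & $6\times10^2\,$s\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} gives the results. For comparison, consider an ideal uncooled scheme at the same depth, with $\alpha=\nu=1/2$ and with emission recoil as its only heating. Its mean energy reaches the barrier in $5.5\,$ms. Sequence A is comparable to this ideal, and sequence B exceeds it by five orders of magnitude.

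Two parameters control the expansion. The echo phase is largest on the separatrix, where $\Phi=4\epsilon a^2v\omega_0/(3\sqrt3)\simeq0.9$. The oscillation phase per cycle, $\epsilon\omega_0t_c$, is $0.11$ for A and $0.73$ for B. Corrections to the exponent are thus not negligible, and the lifetimes could change by large factors. The echo signal is proportional to $\sin\Phi$, so for a given atom and sequence the exponential law should not be extrapolated to much larger depths.

The pulses have to be short compared with the inverse light shift, which means about $10\,$ps. Ultraviolet picosecond pulses at gigahertz rates have been developed for trapped ions \cite{heinrich,hussain}. In sequence B, each emission during the train shifts $Q$ by an amount of variance about $t_p^2/12$. A spacing of $0.3\,$ns then adds roughly $3\%$ to $\sigma^2$. Pulse errors, ionization, decay to other levels and collisions are outside our model.

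The other loss considered in Ref.~\cite{miranda15} is scattering of lattice light from the excited state. If every such event removes the atom, it gives a lifetime $\tau_2\propto P_{\rm lat}/v^2$ at lattice power $P_{\rm lat}$, because the detuning scales as $P_{\rm lat}/v$. Balancing this against $\tau_1\propto v$ gives a total lifetime proportional to $P_{\rm lat}^{1/3}$. With exponential confinement, a depth $v\propto\ln P_{\rm lat}$ is enough, and the total lifetime scales as $P_{\rm lat}/(\ln P_{\rm lat})^2$. Both scalings assume that one upper transition dominates the light shift.

At present powers this loss remains important. For the red-detuned lattice above it would give $\tau_2\approx30\,\mu$s and cancel the gain. The present method, however, also works in a blue-detuned lattice of three standing waves, where it keeps the atom near an intensity node. The mean potential energy in sequence B is of order $\hbar\Gamma$ per axis. An upper-level linewidth of $3\,$MHz and a detuning of $1.2\,$THz then give $\tau_2$ of roughly $0.5\,$ms, even if every event is a loss. The lifetime projected in Ref.~\cite{miranda15} for $10\,$W is $92\,\mu$s.

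\section{Conclusions}
\label{sec:concl}

We have shown that repeated spin echoes turn the excited-state lattice of a fast quantum gas microscope into a source of friction, with a temperature of order $\hbar\Gamma/k_B$ that does not depend on the light shift. In the heavy-atom limit, the heating-limited number of photons grows exponentially rather than linearly with the depth, at emission rates arbitrarily close to saturation. The proof includes recoil, radiation pressure and the anharmonicity of the three-dimensional lattice. The method needs no additional cooling transition or magic wavelength, so it can be considered for other species with a closed broad line and a strongly polarizable excited state.

\end{document}
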